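\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{An elementary disproof of the Kleshchev--Ram conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Williamson showed that simple modules for Khovanov--Lauda--Rouquier
algebras of finite type $A$ can become reducible modulo $p$, contrary
to a conjecture of Kleshchev and Ram. We give a short proof using
only the polynomial representation. It treats all primes at once and
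stays in type $A_5$, with dimension vector $(p,2p,2p,2p,p)$. For
$p=2$ it recovers Williamson's example.
\end{abstract}

\maketitle

\section{Introduction}

Given an algebra defined over the integers, one would like to know
which of its simple modules stay simple modulo a prime. For Hecke
algebras of symmetric groups this is the subject of the James
conjecture \cite{J}. The same question can be put to the algebras
introduced by Khovanov and Lauda \cite{KL} and Rouquier \cite{R} (KLR
algebras). In finite type Kleshchev and Ram
\cite[Conjecture 7.3]{KR} predicted the best possible answer:

\begin{conj}\label{conj}
The characters of the simple graded modules for a KLR algebra of
finite type do not depend on the characteristic. In particular, these
modules remain simple on reduction modulo any prime.
\end{conj}

Williamson \cite{W1} proved that this is false. It fails for $p=2$ in
type $A_5$ with dimension vector $(2,4,4,4,2)$, and for an arbitrary
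prime $p$ in type $A_{8p-1}$. His proof uses Maksimau's integral
realisation of KLR algebras \cite{M}, parity sheaves and the
decomposition theorem to arrive at a question about torsion in
intersection cohomology. The torsion comes from separate calculations
with the Kashiwara--Saito singularity \cite{KS} and with its
generalisation by Polo. Accounts of the latter can now be found in
\cite[\S1.5]{W2} and \cite{McN}. Brundan, Kleshchev and McNamara
\cite[\S2.6]{BKM} checked the case $p=2$ algebraically, by computing a
Gram matrix on a proper standard module.

In this note we give one elementary argument for all primes. We show
(Theorem \ref{thm:main}) that the simple module of type $A_5$ labelled
by the multisegment
\[
\pi=n\big([1,2]+[3,3]+[2,4]+[4,5]\big)
\]
is reducible modulo every prime dividing $n$. The case $n=2$ is
Williamson's module. We have not seen it recorded that type $A_5$
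suffices for all $p$. We do not determine the composition factors of
the reduction (for $n=2$ they are stated in \cite{W1}).

The idea is to find two idempotents $\ep_\bu,\ep_\bw$ and a vector $v$
in a quotient of the polynomial representation such that
\[
\ep_\bu R\,\ep_\bw R\,v=n\ZM v,
\]
where $R$ is the integral KLR algebra. Thus one can travel from $v$ to
the image of $\ep_\bw$ and back in characteristic zero, but not in a
characteristic dividing $n$. The number $n$ arises as the coefficient
of one monomial in a product of four geometric series. No sheaves,
standard module theory or machine calculations are needed. The
classification of simple modules is used only at the very end, to name
the module that we have constructed.

The argument owes several ideas to earlier work. For $n=1$ the
multisegment $\pi$ is that of Leclerc's imaginary vector \cite{Le}. Our
polynomial $\Theta$ is modelled on the Euler classes on
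$(\mathbb{P}^{n-1})^4$ which give the intersection forms in \cite{W2}
and \cite{McN}, although it is not the same class. The sums in
\S\ref{sec:trip} are algebraic versions of torus localisation, and the
passage to reducibility imitates the use of intersection forms in
\cite{JMW}. Our module $\nabla$ is modelled on the proper costandard
modules of \cite{BKM}. Finally, vanishing conditions like those in
Lemma \ref{lem:sub} are familiar elsewhere as ``wheel conditions''
(see e.g.\ \cite{Ka,N}).

\section{The polynomial representation}

In this section we recall how a KLR algebra acts on polynomials, and
attach a submodule to each multisegment.

\subsection{KLR algebras}
Fix a dimension vector $\nu=(\nu_1,\dots,\nu_5)$. A \emph{word} is a
sequence $\bi=i_1i_2\cdots$ in which the letter $k\in\{1,\dots,5\}$
occurs $\nu_k$ times. Subwords need not be consecutive. Set
\[
S=\ZM[x_{k,l}\mid 1\le k\le5,\ 1\le l\le\nu_k],\qquad
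W=\mathfrak{S}_{\nu_1}\times\dots\times\mathfrak{S}_{\nu_5},
\]
with $W$ permuting the second indices. In every word we attach the
variable $x_{k,l}$ to the $l$-th occurrence of $k$.

Let $P=\bigoplus_\bi S1_\bi$ be the free $S$-module on the set of
words. The integral KLR algebra $R=R(\nu)$ of type $A_5$ acts
faithfully on $P$ \cite[\S2.3]{KL}.\footnote{In \cite{KL} one finds
$x+y$ in place of the factor $x-y$ in the second case below. To
compare, replace $x_{k,l}$ by $(-1)^kx_{k,l}$.} It is the ring of
operators generated by $S$, the projections $e(\bi)$ onto $S1_\bi$, and
the operators
\[
\psi_r(f1_\bi)=
\begin{cases}
\dfrac{f-sf}{x-y}\,1_\bi&\text{if }i_r=i_{r+1},\\[6pt]
(x-y)f\,1_{s_r\bi}&\text{if }i_r=i_{r+1}+1,\\[2pt]
f\,1_{s_r\bi}&\text{otherwise.}
\end{cases}
\]
Here $x,y$ are the variables attached to positions $r,r+1$ of $\bi$,
the transposition $s$ exchanges $x$ and $y$, and $s_r$ exchanges the
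two letters. After shifting its summands $P$ is a graded $R$-module,
and all submodules below are graded. The ring $S^W$ commutes with $R$,
and $P$ is finitely generated over it.

Given words $\bi$ and $\bj$, let
\[
Q_{\bj,\bi}=\prod(x_{k+1,l'}-x_{k,l}),
\]
the product being over those pairs for which $x_{k+1,l'}$ lies to the
left of $x_{k,l}$ in $\bi$ and to its right in $\bj$. Rearranging $\bi$
into $\bj$ by as few adjacent transpositions as possible never
exchanges equal letters. Hence $R$ contains the operator
$f1_\bi\mapsto Q_{\bj,\bi}f1_\bj$.

\subsection{Divided differences}
Let $G\subset W$ be a standard parabolic subgroup. Write $\Delta_G$ for
the product of the $x_{k,l}-x_{k,l'}$ with $l<l'$ and both variables in
one $G$-orbit, and set
\[
\partial_Gf=\sum_{g\in G}g(f/\Delta_G).
\]
Recall that $\partial_G$ is a product of divided differences for simple
transpositions in $G$, and that $\partial_G\delta_G=1$ for a monomial
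$\delta_G$ \cite[Chapter II]{Mac}. If $H\subset G$ is another standard
parabolic subgroup then $\Delta_H/\Delta_G$ is $H$-invariant, and so
\begin{equation}\label{eq:cosets}
\partial_G(\delta_Hf)=\sum_{g\in G/H}g(f\Delta_H/\Delta_G)
\qquad\text{for }f\in S^H.
\end{equation}

A \emph{block} of a word $\bi$ is a maximal run of equal letters. Let
$W_\bi\subset W$ be the subgroup permuting the variables within each
block. Then $\partial_{W_\bi}e(\bi)\in R$, and
\[
\ep_\bi=\partial_{W_\bi}\delta_{W_\bi}e(\bi)\in R
\]
is an idempotent of degree zero with $\ep_\bi P=S^{W_\bi}1_\bi$.

\subsection{Multisegments and submodules}
A \emph{segment} is an interval $[k,l]\subset\{1,\dots,5\}$. A
\emph{multisegment} $\lambda$ is a family of segments, exactly $\nu_k$
of which contain $k$, for each $k$. Give each member of the family its
own indeterminate, called its \emph{label}. A \emph{labelling} is a
ring homomorphism $\tau$ from $S$ to the polynomial ring in the labels
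which, for each $k$, maps $x_{k,1},\dots,x_{k,\nu_k}$ bijectively to
the labels of the segments containing $k$. The group $W$ acts simply
transitively on labellings, by $\tau\mapsto\tau g$.

A labelling puts a label on each letter of each word. We call it
\emph{$\bi$-standard} if, for every label, the letters of $\bi$
carrying that label increase from left to right. Such a labelling
exists if and only if $\bi$ is a shuffle of the segments of $\lambda$.

\begin{lem}\label{lem:sub}
The following is an $R$-submodule of $P$:
\[
I_\lambda=\bigoplus_\bi\{f1_\bi\mid\tau(f)=0\text{ for all
$\bi$-standard }\tau\}.
\]
\end{lem}

\begin{proof}
Only stability under $\psi_r$ needs checking. Let
$f1_\bi\in I_\lambda$ and let $\tau$ be $s_r\bi$-standard. If
$i_r=i_{r+1}$ then $\tau$ and $\tau s$ are both $\bi$-standard and
$\tau(x)\ne\tau(y)$, so $\tau$ kills $(f-sf)/(x-y)$. Now let
$i_r\ne i_{r+1}$. If these two letters have different labels then
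$\tau$ is $\bi$-standard, so $\tau(f)=0$. If they have the same label
then they are consecutive in their segment, so $i_r=i_{r+1}+1$ and
$\tau(x-y)=0$.
\end{proof}

\section{Two words}

This section contains the calculation. From now on we fix $n\ge2$, put
$m=n-1$ and $\nu=(n,2n,2n,2n,n)$, and consider the words
\begin{align*}
\bu&=4^n\,2^n\,5^n\,3^{2n}\,1^n\,4^n\,2^n,\\
\bw&=4^m\,5^m\,3^m\,2^m\,3^m\,1^m\,4^n\,2^n\,5\,3\,4\,3\,1\,2.
\end{align*}

\subsection{Standard labellings}
Let $\pi$ be as in the introduction. Write $A,B,C,D$ for the sets of
labels of the $n$ copies of $[1,2],[3,3],[2,4],[4,5]$ respectively.
Choose elements $a,b,c,d$ of these sets, with complements
$A',B',C',D'$. Let $\Gamma=\mathfrak{S}_n^4$ permute the labels within
each of the four sets, and let $\Gamma'$ be the subgroup fixing
$a,b,c,d$.

Write $k_X$ for a string of letters $k$ labelled by the elements of $X$
in a fixed order. The following two lines describe one and the same
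labelling, which from now on is called $\tau$. Parentheses enclose
blocks.
\begin{equation}\label{eq:tau}
\begin{aligned}
\bu:\ &(4_{D'}4_d)(2_{C'}2_c)(5_{D'}5_d)(3_{B'}3_{C'}3_c3_b)
       (1_{A'}1_a)(4_{C'}4_c)(2_{A'}2_a),\\
\bw:\ &(4_{D'})(5_{D'})(3_{B'})(2_{C'})(3_{C'})(1_{A'})
       (4_d4_{C'})(2_c2_{A'})\\
      &\qquad(5_d)(3_c)(4_c)(3_b)(1_a)(2_a).
\end{aligned}
\end{equation}
It is standard for both words. The group $H=W_\bu\cap W_\bw$ permutes
the variables within each of the sixteen strings $k_X$.

\begin{lem}\label{lem:orbits}
The set of $\bu$-standard labellings is $\tau W_\bu$, and the set of
$\bw$-standard labellings is $\Gamma\tau W_\bw$. Their intersection is
the disjoint union of the sets $\gamma\tau H$ for
$\gamma\in\Gamma/\Gamma'$.
\end{lem}

\begin{proof}
Being $\bi$-standard is preserved by $\Gamma$ and by $W_\bi$. In a
$\bu$-standard labelling the $2$'s labelled by $A$ follow the $1$'s,
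and so fill the last block. The $4$'s labelled by $D$ precede the
$5$'s, and so fill the first block. This determines the set of labels
on every block.

Now take a $\bw$-standard labelling. After applying $\Gamma$, the last
$1$ has label $a$ and the last $5$ has label $d$. The last $2$ then has
label $a$, the $2$'s labelled by $A'$ lie in the block $2^n$, and $D'$
labels the block $4^m$. The remaining letter of $2^n$ has a label in
$C$, which we may take to be $c$. It must be followed by $3_c4_c$, and
there is only one place for this subword. Hence $C'$ labels $2^m$, and
$C'\cup\{d\}$ labels $4^n$. The $3$'s labelled by $C'$ lie between
these two blocks, so they fill the second block $3^m$. The other $3$'s
are labelled by $B$, and we may take the last to be $3_b$. Every block
now has the same labels as in \eqref{eq:tau}.

Finally, if $\gamma\tau g$ is $\bu$-standard with $g\in W_\bw$, then so
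is $\tau g$, whence $g\in H$. Moreover $\gamma\tau H=\tau H$ exactly
when $\gamma\in\Gamma'$.
\end{proof}

\subsection{A module of finite rank}
A subscript $+$ will denote the ideal of polynomials without constant
term. Consider the $R$-module
\[
\nabla=P/(I_\pi+S^W_+P),
\]
which is finitely generated over $\ZM$. Let $v$ be the image of
$1_\bu$. Let $\Lambda\subset\Lambda'$ be the invariants of $\Gamma$ and
$\Gamma'$ in $\ZM[A,B,C,D]$. For sets of labels $X,Y$ put
$\pr XY=\prod_{x\in X,\,y\in Y}(x-y)$, and define
\[
\Theta=\pr b{A'}\pr c{A'}\pr d{B'}\pr d{C'},\qquad\omega=(abcd)^m.
\]

\begin{lem}\label{lem:nabla}
The map $\tau$ induces isomorphisms
\[
\ep_\bu\nabla\cong\Lambda/\Lambda_+=\ZM,\qquad
\ep_\bw\nabla\cong\Lambda'/\Lambda_+\Lambda'
=\ZM[a,b,c,d]/(a^n,b^n,c^n,d^n).
\]
The first sends $v$ to $1$. In the second ring $\Theta=n\omega$.
\end{lem}

\begin{proof}
The ring $\tau(S^W)$ is generated by the symmetric polynomials in each
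of $A$, $A\cup C$, $B\cup C$, $C\cup D$ and $D$. Dividing the
generating series of elementary symmetric polynomials gives those in
$C$, and then those in $B$. Hence $\tau(S^W)=\Lambda$. Looking at the
blocks in \eqref{eq:tau} we now see that $\tau(S^{W_\bu})=\Lambda$ and
$\tau(S^{W_\bw})=\Lambda'$. For $\bi\in\{\bu,\bw\}$ and
$f\in S^{W_\bi}$, Lemma \ref{lem:orbits} shows that $f1_\bi\in I_\pi$
if and only if $\tau(f)=0$. This gives the two isomorphisms.

The ring $\Lambda'$ is free over $\Lambda$ on the monomials in
$a,b,c,d$ with all exponents less than $n$. Modulo $\Lambda_+$ we have
$(z-a)\pr z{A'}=z^n$ for an indeterminate $z$. Therefore $a^n=0$ and
\[
\pr z{A'}=h(z,a),\qquad\text{where}\quad
h(z,a)=\frac{z^n-a^n}{z-a}=\sum_{j=0}^ma^jz^{m-j}.
\]
The same holds for $B$, $C$ and $D$. Thus the quotient ring is as
stated, and in it
\[
\Theta=h(b,a)\,h(c,a)\,h(d,b)\,h(d,c).
\]
The only non-zero monomial of degree $4m$ is $\omega$. To obtain it we
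may take any of the $n$ terms $a^jb^{m-j}$ from the first factor. We
are then forced to take $a^{m-j}c^j$, $b^jd^{m-j}$ and $c^{m-j}d^j$
from the others. Hence $\Theta=n\omega$.
\end{proof}

\subsection{From $\bu$ to $\bw$ and back}\label{sec:trip}

\begin{prop}\label{prop:n}
In $\nabla$ we have $\ep_\bu R\,\ep_\bw R\,v=n\ZM v$.
\end{prop}

\begin{proof}
\emph{Every round trip gives a multiple of $n$.} Let
$f1_\bw\in\ep_\bw R1_\bu$. Let $\lambda$ consist of one copy of $[1,3]$
or of $[3,5]$, together with one-element segments. Neither $123$ nor
$345$ is a subword of $\bu$, so $\lambda$ has no $\bu$-standard
labelling and $1_\bu\in I_\lambda$. By Lemma \ref{lem:sub},
$f1_\bw\in I_\lambda$. In other words, $f$ vanishes when we equate the
three variables attached to any subword $123$ or $345$ of $\bw$. In
\eqref{eq:tau} the word $\bw$ has the subwords
\[
1_t2_t3_b,\quad 1_t2_t3_c\quad(t\in A'),\qquad\qquad
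3_t4_d5_d\quad(t\in B'\cup C').
\]
So $\tau(f)$ is divisible by each of the distinct linear factors of
$\Theta$. As both polynomials are $\Gamma'$-invariant,
$\tau(f)\in\Theta\Lambda'$. By Lemma \ref{lem:nabla} we get
$\ep_\bw Rv\subset n\nabla$, and therefore
$\ep_\bu R\,\ep_\bw Rv\subset n\ep_\bu\nabla=n\ZM v$.

\emph{One round trip gives $\pm n$.} For $\{\bi,\bj\}=\{\bu,\bw\}$
consider the element of $R$
\[
z_{\bj,\bi}:f1_\bi\longmapsto F1_\bj,\qquad
F=\partial_{W_\bj}(\delta_HQ_{\bj,\bi}f).
\]
Its image lies in $\ep_\bj P$. The polynomial $Q_{\bj,\bi}$ is
$H$-invariant, so for $f\in S^{W_\bi}$ formula \eqref{eq:cosets} gives
\begin{equation}\label{eq:sum}
\tau(F)=\sum_{g\in W_\bj/H}(\tau g)(fK_{\bj,\bi}),\qquad
K_{\bj,\bi}=\frac{Q_{\bj,\bi}}{\Delta_{W_\bj}/\Delta_H}.
\end{equation}
Each $\tau g$ here is $\bj$-standard. If it is not also $\bi$-standard,
then two letters $k,k+1$ with the same label are in the wrong order in
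$\bi$ and in the right order in $\bj$. They contribute a factor to
$Q_{\bj,\bi}$ which $\tau g$ kills. Thus only labellings standard for
both words contribute to \eqref{eq:sum}.

We read off the factors of $\tau(K_{\bj,\bi})$ from \eqref{eq:tau}, up
to sign. Row $k$ of the table lists the factors of $Q$ coming from
pairs of letters $k,k+1$, and the factors of the denominator coming
from pairs of letters $k,k$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|cc}
k&Q_{\bw,\bu}&\Delta_{W_\bw}/\Delta_H&Q_{\bu,\bw}&\Delta_{W_\bu}/\Delta_H\\
\hline
1&\pr c{A'}&1&\pr a{A'}&\pr a{A'}\\
2&\pr b{A'}\pr c{A'}&\pr c{A'}&\pr{B'}C\pr c{C'}&\pr a{A'}\pr c{C'}\\
3&\pr d{B'}\pr d{C'}&1&\pr bC\pr c{C'}&\pr BC\pr b{B'}\pr c{C'}\\
4&\pr d{C'}&\pr d{C'}&\pr d{D'}&\pr c{C'}\pr d{D'}\\
5&1&1&1&\pr d{D'}
\end{array}
\]
After cancelling,
\[
\tau(K_{\bw,\bu})=\pm\Theta,\qquad
\tau(K_{\bu,\bw})=\frac{\pm1}{\pr a{A'}\pr b{B'}\pr c{C'}\pr d{D'}}.
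\]

For $\bj=\bw$, Lemma \ref{lem:orbits} leaves only the trivial coset in
\eqref{eq:sum}. With the identifications of Lemma \ref{lem:nabla} we
obtain
\[
z_{\bw,\bu}v=\pm\Theta=\pm n\omega.
\]
For $\bj=\bu$ it leaves one term for each $\gamma\in\Gamma/\Gamma'$.
Choosing $f\in S^{W_\bw}$ with $\tau(f)=\omega$ we find
\[
\tau(F)=\sum_{\gamma\in\Gamma/\Gamma'}
\gamma\big(\omega\,\tau(K_{\bu,\bw})\big)
=\pm\prod_{X\in\{A,B,C,D\}}\ \sum_{t\in X}
\frac{t^m}{\pr t{X\setminus\{t\}}}=\pm1.
\]
Indeed, each inner sum is the leading coefficient in Lagrange's
interpolation formula for $z^m$ at the $n$ points of $X$. Hence
$z_{\bu,\bw}\,\omega=\pm v$ and
$z_{\bu,\bw}z_{\bw,\bu}v=\pm nv$.
\end{proof}

\section{Counterexamples}

It remains to extract a simple module from $\nabla$ and to find its
label.

\subsection{Labels of simple modules}
We recall the classification of Kleshchev and Ram
\cite[Theorem 7.2]{KR} in type $A$. Over any field, the simple graded
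modules $L(\lambda)$ are indexed, up to shift, by multisegments. Say
that $\bi$ \emph{occurs} in a module if $e(\bi)$ does not kill it.
Every word occurring in $L(\lambda)$ is a shuffle of the segments of
$\lambda$. The highest word $\bi_\lambda$ which occurs is a
concatenation of these segments, each written in increasing order, with
their first letters weakly decreasing.

\subsection{Reduction modulo $p$}

\begin{thm}\label{thm:main}
Let $p$ be a prime and $n$ a positive multiple of $p$. Let $R$ be the
KLR algebra of type $A_5$ with dimension vector $(n,2n,2n,2n,n)$. The
simple $\QM_p\otimes R$-module $L(\pi)$, where
$\pi=n([1,2]+[3,3]+[2,4]+[4,5])$, is reducible modulo $p$. In
particular, Conjecture \ref{conj} fails in type $A_5$ for every prime.
\end{thm}

\begin{proof}
By Lemma \ref{lem:nabla} the vector $v$ is not torsion. So the finite
dimensional module $\QM_p\otimes Rv$ is non-zero, and has a simple
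graded quotient $L$. The image $\bar v$ of $v$ generates $L$, and the
image $M$ of $\ZM_p\otimes Rv$ is an $R$-stable lattice in $L$. Lemma
\ref{lem:nabla} and Proposition \ref{prop:n} give
\[
\ep_\bu M=\ZM_p\bar v,\qquad\ep_\bu R\,\ep_\bw M=n\ZM_p\bar v\ne0.
\]
Thus $\ep_\bu M$ and $\ep_\bw M$ are non-zero direct summands of the
$\ZM_p$-module $M$, and neither idempotent kills $\overline M=M/pM$.
The graded submodule $R\,\ep_\bw\overline M$ is therefore non-zero. It
is proper, because $p$ divides $n$ and so $\ep_\bu$ kills it. Hence $L$
is reducible modulo $p$.

Write $L=L(\lambda)$, up to shift. We check that $\lambda=\pi$. For a
segment $s=[k,l]$, let $r_s(\mu)$ be the number of segments of a
multisegment $\mu$ which contain $s$. Let $\rho_s(\bi)$ be the largest
number of disjoint subwords $k,k+1,\dots,l$ of $\bi$. If $\bi$ is a
shuffle of the segments of $\mu$ then $r_s(\mu)\le\rho_s(\bi)$.
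Equality holds for $\bi=\bi_\mu$: a subword $k,\dots,l$ of $\bi_\mu$
ends in a segment whose first letter is at most $k$, and which
therefore contains $s$. Equality also holds for $\mu=\pi$ and
$\bi=\bu$. Indeed, both sides are $\nu_k$ if $s=\{k\}$, they are $0$ if
$s$ contains $[1,3]$ or $[3,5]$, and they are $n$ otherwise.

Now $\bi_\lambda$ occurs in $\nabla$, so by the definition of $I_\pi$
it is a shuffle of the segments of $\pi$. Also $\bu$ occurs in $L$, so
it is a shuffle of the segments of $\lambda$. Hence
\[
r_s(\pi)\le\rho_s(\bi_\lambda)=r_s(\lambda)\le\rho_s(\bu)=r_s(\pi)
\]
for all $s$. These numbers determine a multisegment by
inclusion--exclusion, so $\lambda=\pi$.
\end{proof}

\begin{remark}
The dictionary of \cite[\S3.7]{W1} can now be read in the other
direction. For every prime $p$, some orbit closure in the space of
representations of an $A_5$ quiver with dimension vector
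$(p,2p,2p,2p,p)$ has $p$-torsion in the stalks or costalks of its
integral intersection cohomology complex.
\end{remark}

\end{document}
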